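\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathbb{E}}
\newcommand{\frob}{\mathrm{F}}
\newcommand{\asto}{\overset{\mathrm{a.s.}}{\longrightarrow}}

\title{An Elementary Proof of the Optimal Weights for\\
High-Dimensional Heteroscedastic PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When blocks of samples have different noise levels, principal component analysis improves if the blocks are weighted. Hong, Yang, Fessler and Balzano found the almost sure limits of the best weights and of the resulting performance in high dimensions. Their proof relies on anisotropic local laws. This paper gives a short, elementary proof of the full theorem. We add the samples one at a time while raising a deterministic matrix barrier, chosen so that the inverse of the gap is nearly a martingale. One estimate for this inverse gives the leading eigenvalues and the performance on both sides of the phase transition. Completing a square then gives the optimal weights. The proof uses no local law, no Marchenko--Pastur law and no complex analysis, and it needs only four moments of the noise.
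\end{abstract}

{\small
\noindent\textbf{Key words.} principal component analysis, heteroscedastic noise, optimal weighting, barrier method

\noindent\textbf{AMS subject classifications.} 62H25, 60B20
\par}

\section{Introduction}

Principal component analysis (PCA) is often applied to data pooled from sources of unequal quality. It then pays to discount the noisier sources. Hong, Yang, Fessler and Balzano \cite{HYFB} determined exactly how much to discount them when the numbers of features and samples are both large. Their answer is a one-line formula, but its proof draws on some of the deepest estimates in random matrix theory. So one may ask: \emph{does the formula have an elementary proof?}

This paper gives such a proof. We first recall the problem and what makes it difficult.

\subsection{Weighted PCA for heteroscedastic data}

Given data blocks $Y_1,\dots,Y_L$ with noise variances $v_1,\dots,v_L$, weighted PCA returns the top eigenvectors of $\sum_\ell w_\ell Y_\ell Y_\ell^*$, where $*$ is the conjugate transpose. The theorem of \cite{HYFB} says that the weights that best recover a component of variance $\lambda$ become proportional to
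\[
  w_\ell=\frac{1}{v_\ell(1+v_\ell/\lambda)} .
\]
Here the best weights are chosen after seeing both the data and the true component. A proof must therefore control all weights at once. This includes weights for which the relevant eigenvalue does not separate from the noise, so that no spectral gap is available.

\subsection{Contribution of this paper}

The theorem is due to \cite{HYFB}; our contribution is a simpler proof. It differs from theirs in four places.
\begin{itemize}
\item \textbf{Random matrix input.} The generalized Marchenko--Pastur law, the regularity of its edge, the limiting norm of the weighted noise and two local laws are all replaced by Lemma~\ref{lem:barrier}. We prove that lemma directly from the Sherman--Morrison formula.
\item \textbf{Phase transition.} The separate eigenvector analyses above and below the transition are replaced by one limit in a real variable, equation \eqref{eq:atom}.
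\item \textbf{Uniformity.} Our probabilistic estimates are for one fixed weight vector. They extend to all weights by continuity in the operator norm, before any eigenvector is considered.
\item \textbf{Optimization.} The search for critical points on $2^L-1$ faces of the orthant is replaced by the identity \eqref{eq:square}.
\end{itemize}
Beyond basic linear algebra and probability, we use three textbook inequalities, stated in Section~\ref{sec:prelim}. None of them involves weights, spikes or eigenvectors.

\subsection{Related works}

The proof in \cite{HYFB} combines the perturbation method of Benaych-Georges and Nadakuditi \cite{BGN} with anisotropic local laws such as \cite{KY}. The rational functions $A$ and $B_i$ used below come from that paper and from its unweighted predecessor \cite{HBF}. More recently, Baharav, Nicol, Irizarry and Ma \cite{BNIM} obtained the corresponding optimal weights for the stacked singular value decomposition under a fourth moment condition. They build on existing results for spiked signal-plus-noise matrices and also report a Lean formalization. Their limits hold in probability and they optimize the limiting formula, whereas the theorem treated here concerns the almost sure behavior of the finite-sample optimizer. The maximization in Lemma~\ref{lem:opt} is solved in both \cite{HYFB} and \cite{BNIM}, and we claim no priority for that step.

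Our main tool is the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Srivastava and Vershynin \cite{SV} applied it to random samples. Chafa\"i and Tikhomirov \cite{CT} refined it to reach the exact spectral edges for isotropic samples, in probability, and theirs is the closest precedent for Section~\ref{sec:barrier}. They move a scalar barrier by random amounts, with extra shifts to keep it away from the spectrum. Our barrier is deterministic and matrix-valued, so it absorbs the signal and also carries information about eigenvectors.

Several other ideas are borrowed. Following a resolvent as samples are added goes back to Marchenko and Pastur \cite{MP}. That a resolvent is nearly a martingale along a characteristic curve is the basis of the method of von Soosten and Warzel \cite{vSW} for Wigner matrices. High trace powers of a resolvent are used to exclude outliers in \cite{BBvH}; see also \cite{WLZ} for a related barrier argument. Parametrizing the spectrum through the inverse of the Stieltjes transform follows \cite{SC}, and truncating at a constant level follows \cite{BS98}. Finally, Noiry \cite{Noiry} reads eigenvector overlaps from the atoms of a limiting spectral measure, as we do in Section~\ref{sec:atom}.

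\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} derives it from the barrier lemma, and Section~\ref{sec:barrier} proves that lemma.

\section{Main result: optimal weights and performance}\label{sec:main}

Let $u_1,\dots,u_k\in\mathbb{C}^d$ be deterministic orthonormal components. Rescaling the weights does not change the eigenvectors, so we take them in the simplex $\Delta\coloneqq\{w\in\mathbb{R}_{\ge0}^L:\sum_\ell w_\ell=1\}$. Let $\hat u_i(w,Y)$ be a unit eigenvector for the $i$th largest eigenvalue of
\[
  S(w)\coloneqq\frac1d\sum_{\ell=1}^L w_\ell Y_\ell Y_\ell^* .
\]
The performance, the optimal weights and the optimal performance are
\[
  r_i(w,Y)\coloneqq|u_i^*\hat u_i(w,Y)|^2,\qquad
  w_i^\star(Y)\in\argmax_{w\in\Delta}r_i(w,Y),\qquad
  r_i^\star(Y)\coloneqq\max_{w\in\Delta}r_i(w,Y).
\]

\noindent\textbf{Setting.} Fix $\lambda_1>\dots>\lambda_k>0$ and $v_\ell,c_\ell>0$ for $\ell=1,\dots,L$.
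\begin{enumerate}[label=(\alph*)]
\item The blocks are $Y_\ell=FZ_\ell+E_\ell\in\mathbb{C}^{d\times n_\ell}$, where $F\coloneqq[\sqrt{\lambda_1}u_1,\dots,\sqrt{\lambda_k}u_k]$ and the matrices $Z_1,E_1,\dots,Z_L,E_L$ are independent. The entries of $Z_\ell$ are IID with mean zero and variance one. The entries of $E_\ell$ are IID with mean zero, variance $v_\ell$ and a finite fourth moment. The distributions may be real or complex and may differ between blocks.
\item We let $d\to\infty$ with $n_\ell=c_\ell d$. Each $Z_\ell$ and $E_\ell$ is the upper left corner of a fixed infinite array. The components may depend on $d$ arbitrarily.
\end{enumerate}

\begin{theorem}[Asymptotic optimal weights and performance {\cite[Theorem 2.1]{HYFB}}]\label{thm:main}
Fix $i\le k$. If $\sum_\ell c_\ell(\lambda_i/v_\ell)^2>1$, then
\[
  w_i^\star(Y)\asto\bar w_i^\star
  \qquad\text{and}\qquad
  r_i^\star(Y)\asto\bar r_i^\star ,
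\]
where $\bar w_i^\star\in\Delta$ has $\ell$th entry proportional to $1/(v_\ell(1+v_\ell/\lambda_i))$ and $\bar r_i^\star$ is the only $r\in(0,1)$ with
\begin{equation}\label{eq:rstar}
  \sum_{\ell=1}^L\frac{c_\ell}{v_\ell/\lambda_i}\,\frac{1-r}{v_\ell/\lambda_i+r}=1 .
\end{equation}
Otherwise $r_i^\star(Y)\asto0$, and in particular $r_i(w,Y)\asto0$ for every $w$.
\end{theorem}

\begin{remark}[Repeated eigenvalues]
Where the $i$th eigenvalue is repeated, \cite{HYFB} defines $r_i(w,Y)$ as a limit superior over nearby weights, so that the maximum exists. By compactness, that value equals $|u_i^*\hat u|^2$ for some unit vector $\hat u$ in the eigenspace. Our argument applies to every choice of eigenvector and of maximizer.
\end{remark}

\begin{remark}[Assumptions]
A noise moment of order greater than four is assumed in \cite{HYFB}, so (a) is slightly more general. The independence in (a) and the nested arrays in (b) are implicit there; nesting is used in their truncation step and in the strong law for the coefficients. Some convention of this kind is necessary for an almost sure statement.\footnote{Take $L=k=c_1=1$, bounded coefficients, and noise with a fifth but no sixth moment. If the data are redrawn independently for each $d$, the Borel--Cantelli lemmas show that $\|S\|$ is unbounded while $u_1^*Su_1$ stays bounded. Since $r_1\le u_1^*Su_1/\|S\|$, this forces $\liminf r_1=0$.} Convergence in probability follows for every coupling of the dimensions, since it depends only on the law for each $d$.
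\end{remark}

\section{Proof of main result}\label{sec:proof}

The theorem follows from two lemmas. Lemma~\ref{lem:limit} gives a function $\bar r_i$ such that, almost surely, $r_i(w^{(d)},Y)\to\bar r_i(w)$ whenever $w^{(d)}\to w$. Lemma~\ref{lem:opt} shows that in the first case of the theorem $\bar r_i$ has maximum $\bar r_i^\star$, attained only at $\bar w_i^\star$, and that in the second case it vanishes identically.

Indeed, fix an outcome for which Lemma~\ref{lem:limit} holds, and take any subsequence along which $w_i^\star(Y)$ converges, say to $w$. Along it, for every $w'\in\Delta$,
\[
  \bar r_i(w)=\lim r_i^\star(Y)\ge\lim r_i(w',Y)=\bar r_i(w').
\]
So $w$ maximizes $\bar r_i$, and $r_i^\star(Y)$ tends to the maximum. Since $\Delta$ is compact, every subsequence has a further subsequence of this kind, and Theorem~\ref{thm:main} follows. It remains to prove the two lemmas.

\subsection{Almost sure limit of the performance}

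For $w\in\Delta$ and $x>\max_\ell w_\ell v_\ell$, define
\[
  A(x)\coloneqq1-\sum_{\ell=1}^L\frac{c_\ell w_\ell^2v_\ell^2}{(x-w_\ell v_\ell)^2},\qquad
  T(x)\coloneqq\sum_{\ell=1}^L\frac{c_\ell w_\ell}{x-w_\ell v_\ell},\qquad
  B_i(x)\coloneqq1-\lambda_iT(x).
\]
On this half-line $A$ and $B_i$ increase strictly from $-\infty$ to $1$. Hence they have unique roots $\alpha$ and $\beta_i$ there. The roots depend continuously on $w$, and $\beta_1>\dots>\beta_k$.

\begin{lemma}[Limit of the performance]\label{lem:limit}
Almost surely, for every convergent sequence $w^{(d)}\to w$ in $\Delta$,
\[
  r_i(w^{(d)},Y)\longrightarrow
  \bar r_i(w)\coloneqq\max\bigg(0,\frac{A(\beta_i)}{\beta_iB_i'(\beta_i)}\bigg).
\]
\end{lemma}

We prove this in three steps: we state the barrier lemma, deduce the limits of the eigenvalues and the resolvent, and read off the performance.

\subsubsection{Notation and preliminaries}\label{sec:prelim}

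We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\frob$ for the Frobenius norm, and $\succeq$ for the semidefinite order. These are the three inequalities we quote.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:quad} \emph{Quadratic forms} \cite[Lemma B.26]{BSbook}. Let $\xi$ have independent entries with mean zero, variance one and modulus at most $K$. For deterministic $M$ and $p\ge2$, we have $\|\xi^*M\xi-\tr M\|_{L^p}\le C_{p,K}\|M\|_\frob$.
\item\label{F:burk} \emph{Burkholder's inequality} \cite{Burk}. Martingale differences $\xi_j$ satisfy $\|\sum_j\xi_j\|_{L^p}^2\le C_p\sum_j\|\xi_j\|_{L^p}^2$ for $p\ge2$.
\item\label{F:norm} \emph{Norm of an IID matrix} \cite{YBK}. Let $X$ be the $d\times cd$ corner of an infinite IID array with mean zero, variance $\sigma^2$ and a finite fourth moment. Then $\limsup\|X\|/\sqrt d\le2\sigma(1+\sqrt c)$ almost surely.
\end{enumerate}
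The factor $2$ in \ref{F:norm} comes from treating real and imaginary parts separately. We use this bound only for approximation, and its constant plays no role.

Let $U\coloneqq[u_1,\dots,u_k]$ and
\[
  \phi(x)\coloneqq x+x\sum_{\ell=1}^L\frac{c_\ell w_\ell v_\ell}{x-w_\ell v_\ell}.
\]
Then $\phi'=A$, so $\phi$ increases strictly on $[\alpha,\infty)$. The next lemma is proved in Section~\ref{sec:barrier}.

\begin{lemma}[Barrier]\label{lem:barrier}
Suppose the entries of all $Z_\ell$ and $E_\ell$ are bounded. Fix $w\in\Delta$ and $x>\alpha$, and let
\[
  H\coloneqq\phi(x)I+xT(x)FF^*-S(w).
\]
Then, almost surely, $H\succeq d^{-1/20}I$ for all large $d$, and
\[
  U^*H^{-1}U\longrightarrow\frac1xI_k,\qquad
  \frac1d\tr H^{-2}\longrightarrow\frac1{x^2A(x)} .
\]
\end{lemma}

\subsubsection{Limits of the eigenvalues and the resolvent}

Put $\gamma_m\coloneqq\max(\alpha,\beta_m)$ for $m\le k$ and $\gamma_{k+1}\coloneqq\alpha$. We claim that almost surely, for every sequence $w^{(d)}\to w$, the matrix $S=S(w^{(d)})$ and its eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ satisfy
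\begin{align}
  \hat\lambda_m&\longrightarrow\phi(\gamma_m)
  &&\text{for }m=1,\dots,k+1,\label{eq:eig}\\
  u_i^*(\phi(x)I-S)^{-1}u_i&\longrightarrow\frac1{xB_i(x)}
  &&\text{for }x\in(\alpha,\infty)\setminus\{\beta_1,\dots,\beta_k\}.\label{eq:res}
\end{align}

\paragraph{Bounded entries and rational parameters.}
First suppose that the entries are bounded, and consider only constant sequences $w^{(d)}=w$ with $w$ and $x$ rational. Almost surely, Lemma~\ref{lem:barrier} holds for all these countably many pairs.

Let $x$ be as in \eqref{eq:res}. The matrix $\phi(x)I-S=H-xT(x)FF^*$ is congruent to $I-xT(x)H^{-1/2}FF^*H^{-1/2}$. Apart from ones, the eigenvalues of the latter are those of
\[
  I_k-xT(x)F^*H^{-1}F\longrightarrow\diag(B_1(x),\dots,B_k(x)).
\]
By Sylvester's law of inertia, $\phi(x)I-S$ is eventually invertible and exactly $\#\{m:\beta_m>x\}$ eigenvalues of $S$ exceed $\phi(x)$. With $\Lambda\coloneqq\diag(\lambda_1,\dots,\lambda_k)$, the Woodbury formula gives
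\[
  U^*(\phi(x)I-S)^{-1}U=\big((U^*H^{-1}U)^{-1}-xT(x)\Lambda\big)^{-1}
  \longrightarrow\big(xI_k-xT(x)\Lambda\big)^{-1},
\]
which is \eqref{eq:res}.

Taking $x$ just above $\gamma_m$ in the count gives $\limsup\hat\lambda_m\le\phi(\gamma_m)$. If $\gamma_m>\alpha$, taking $x$ just below $\gamma_m$ gives the matching lower bound. So \eqref{eq:eig} only requires $\liminf\hat\lambda_{k+1}\ge\phi(\alpha)$. Since $H\succeq\phi(x)I-S$, all but $k$ eigenvalues of $H$ are at least $\phi(x)-\hat\lambda_{k+1}$, which is eventually positive. The other $k$ are eventually at least $d^{-1/20}$. Thus
\[
  \frac1d\tr H^{-2}\le(\phi(x)-\hat\lambda_{k+1})^{-2}+kd^{-9/10},
  \qquad\text{so}\qquad
  \liminf\hat\lambda_{k+1}\ge\phi(x)-x\sqrt{A(x)} .
\]
Letting $x\downarrow\alpha$ completes \eqref{eq:eig}, because $A(\alpha)=0$.

\paragraph{The general case.}
For a large integer $K$, replace each entry $\xi$ of $Z_\ell$ and $E_\ell$ by $\xi\mathbf 1\{|\xi|\le K\}$, centered and rescaled to have the variance of $\xi$. This gives data $Y_\ell^K$ and matrices $S^K(w)$ to which the previous case applies. Within each array the changes are IID and centered, and their variance tends to zero as $K\to\infty$. Apply \ref{F:norm} to the noise and its changes, and the strong law of large numbers to the squared Frobenius norms of the coefficients and their changes. Almost surely,
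\[
  \limsup_d\frac{\|Y_\ell\|}{\sqrt d}<\infty,\qquad
  \lim_{K\to\infty}\limsup_d\frac{\|Y_\ell-Y_\ell^K\|}{\sqrt d}=0 .
\]
Fix an outcome for which these bounds hold and the previous case holds for every large $K$. For any sequence $w^{(d)}\to w$,
\begin{equation}\label{eq:approx}
  \limsup_d\|S(w^{(d)})-S^K(w')\|\longrightarrow0
  \qquad\text{as $K\to\infty$ and $w'\to w$ through rational points of $\Delta$.}
\end{equation}
Since $\phi(\gamma_m)$ is continuous in $w$, Weyl's inequality gives \eqref{eq:eig}. It follows that, for $x$ as in \eqref{eq:res}, the inverse of $\phi(x)I-S(w^{(d)})$ is eventually bounded in norm. Changing this matrix by $\varepsilon$ in norm therefore changes its inverse by $O(\varepsilon)$, for small $\varepsilon$. Now use \eqref{eq:approx} and approximate $x$ by rationals. As $\phi(x)$ and $xB_i(x)$ are continuous in $(w,x)$, we obtain \eqref{eq:res}.

\subsubsection{Performance on both sides of the phase transition}\label{sec:atom}

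Extend $\hat u_i$ to an orthonormal eigenbasis $(\hat u_m)$ of $S$, and consider the probability measure
\[
  \mu_d\coloneqq\sum_{m=1}^d|u_i^*\hat u_m|^2\,\delta_{\hat\lambda_m}.
\]
Write $\rho_m\coloneqq\phi(\gamma_m)$. By \eqref{eq:eig}, $\mu_d$ is eventually supported in any given neighborhood of the compact set $\Sigma\coloneqq[0,\rho_{k+1}]\cup\{\rho_1,\dots,\rho_k\}$. So the sequence is tight, each subsequential weak limit $\mu$ is supported in $\Sigma$, and $\int(\phi(x)-t)^{-1}\,d\mu(t)=1/(xB_i(x))$ for $x$ as in \eqref{eq:res}.

For $x$ slightly above $\gamma_i$, the point of $\Sigma$ nearest to $\phi(x)$ is $\rho_i$. Hence the integrand below is bounded by one in modulus, and dominated convergence gives
\begin{equation}\label{eq:atom}
  \mu(\{\rho_i\})
  =\lim_{x\downarrow\gamma_i}\int\frac{\phi(x)-\rho_i}{\phi(x)-t}\,d\mu(t)
  =\lim_{x\downarrow\gamma_i}\frac{\phi(x)-\phi(\gamma_i)}{xB_i(x)}
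  =\bar r_i(w).
\end{equation}
If $\beta_i\ge\alpha$, the last equality follows from $\phi'=A$ and $B_i(\beta_i)=0$. If $\beta_i<\alpha$, both sides vanish because $B_i(\alpha)>0$ and $A(\beta_i)<0$.

Since $\hat\lambda_i\to\rho_i$ and $r_i(w^{(d)},Y)\le\mu_d(\{\hat\lambda_i\})$, the portmanteau theorem applied to small closed intervals around $\rho_i$ gives $\limsup r_i(w^{(d)},Y)\le\bar r_i(w)$. This settles the case $\beta_i\le\alpha$, where $\bar r_i(w)=0$. If $\beta_i>\alpha$, then $\rho_i$ is isolated in $\Sigma$, and by \eqref{eq:eig} a small interval around it eventually contains $\hat\lambda_m$ only for $m=i$. The $\mu_d$-mass of that interval equals $r_i(w^{(d)},Y)$, and by \eqref{eq:atom} it tends to $\bar r_i(w)$. This proves Lemma~\ref{lem:limit}.\qed

\subsection{Optimization of the almost sure limit}

\begin{lemma}[Maximum of the limit]\label{lem:opt}
If $\sum_\ell c_\ell(\lambda_i/v_\ell)^2>1$, then $\bar r_i(w)\le\bar r_i^\star$ on $\Delta$, with equality exactly at $\bar w_i^\star$. Otherwise $\bar r_i$ vanishes identically.
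\end{lemma}

\begin{proof}
Put $\nu_\ell\coloneqq v_\ell/\lambda_i$ and $t_\ell\coloneqq\lambda_iw_\ell/(\beta_i-w_\ell v_\ell)\ge0$. Since $B_i(\beta_i)=0$ and $\beta_i/(\beta_i-w_\ell v_\ell)=1+\nu_\ell t_\ell$,
\[
  \sum_\ell c_\ell t_\ell=1,\qquad
  A(\beta_i)=1-\sum_\ell c_\ell\nu_\ell^2t_\ell^2,\qquad
  \beta_iB_i'(\beta_i)=1+\sum_\ell c_\ell\nu_\ell t_\ell^2 .
\]
The weights are recovered from $t$ as $w_\ell\propto t_\ell/(1+\nu_\ell t_\ell)$. Moreover, every $t\ge0$ with $\sum_\ell c_\ell t_\ell=1$ occurs. To see this, choose $x>0$ so that $w_\ell=(x/\lambda_i)\,t_\ell/(1+\nu_\ell t_\ell)$ defines a point of $\Delta$. Then $x>w_\ell v_\ell$ and $\lambda_iw_\ell/(x-w_\ell v_\ell)=t_\ell$ for all $\ell$, so $x=\beta_i$.

If $\sum_\ell c_\ell/\nu_\ell^2\le1$, the Cauchy--Schwarz inequality gives $1=(\sum_\ell c_\ell t_\ell)^2\le\sum_\ell c_\ell\nu_\ell^2t_\ell^2$. So $A(\beta_i)\le0$ and $\bar r_i(w)=0$.

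Otherwise the left side of \eqref{eq:rstar} decreases strictly on $[0,1]$ from a value above one to zero, so it has a unique solution $r=\bar r_i^\star$. That equation says that $t_\ell^\star\coloneqq(1-r)/(\nu_\ell(\nu_\ell+r))$ satisfies $\sum_\ell c_\ell t_\ell^\star=1$. Therefore
\begin{equation}\label{eq:square}
  r\beta_iB_i'(\beta_i)-A(\beta_i)
  =\sum_\ell c_\ell\nu_\ell(\nu_\ell+r)t_\ell^2-(1-r)
  =\sum_\ell c_\ell\nu_\ell(\nu_\ell+r)(t_\ell-t_\ell^\star)^2 .
\end{equation}
So $\bar r_i(w)\le r$, with equality exactly when $t=t^\star$. This means
\[
  w_\ell\propto\frac{t_\ell^\star}{1+\nu_\ell t_\ell^\star}=\frac{1-r}{\nu_\ell(1+\nu_\ell)},
\]
that is, $w=\bar w_i^\star$.
\end{proof}

\section{Proof of the barrier lemma}\label{sec:barrier}

This section proves Lemma~\ref{lem:barrier} by building $H$ one sample at a time. Throughout, $d$ is large. Implied constants are deterministic. They may depend on $w$, $x$, the model parameters, the bound on the entries and the order of a moment, but not on $d$ or on the index of a step.

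\subsection{Adding one sample}

Let $y_1,\dots,y_n$ be the columns of the matrices $\sqrt{w_\ell/d}\,Y_\ell$. They are independent, $n=O(d)$, and $S(w)=\sum_jy_jy_j^*$. If $y_j$ comes from block $\ell$, set
\[
  C_j\coloneqq\E y_jy_j^*=\frac{w_\ell}{d}(v_\ell I+FF^*),\qquad
  \tau_j\coloneqq w_\ell v_\ell<x,\qquad
  \kappa_j\coloneqq\frac1{1-\tau_j/x}.
\]
Note that $\|C_j\|=O(1/d)$. Define
\[
  H_0\coloneqq xI,\qquad H_j\coloneqq H_{j-1}+\kappa_jC_j-y_jy_j^* .
\]
Summing over the blocks shows that $H_n=H$. Write $G_j\coloneqq H_j^{-1}$ when $H_j\succ0$, and let
\[
  P_j\coloneqq
  \begin{cases}
    (H_{j-1}+\kappa_jC_j)^{-1}&\text{if }H_{j-1}\succeq d^{-1/20}I,\\
    0&\text{otherwise.}
  \end{cases}
\]
Thus $P_j$ is a function of $y_1,\dots,y_{j-1}$, and $0\preceq P_j\preceq d^{1/20}I$. When only one step is under discussion, we drop its index from $P$, $C$, $y$, $\tau$, $\kappa$ and the quantities $R$, $\hat\kappa$ defined next.

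Suppose $P_j\ne0$. The resolvent identity, applied twice, gives
\begin{equation}\label{eq:shift}
  G_{j-1}=P+\kappa PCP+R,\qquad R\coloneqq\kappa^2PCG_{j-1}CP\succeq0,
\end{equation}
where $\|PCP\|=O(d^{-9/10})$ and $\|R\|=O(d^{-37/20})$. If also $y^*Py<1$, then $H_j=P^{-1}-yy^*\succ0$, and the Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
  G_j=P+\hat\kappa Pyy^*P,\qquad\hat\kappa\coloneqq\frac1{1-y^*Py}.
\end{equation}
We will see that $\hat\kappa$ is close to $\kappa$. The increment $G_j-G_{j-1}$ is then close to $\kappa P(yy^*-C)P$, which has conditional mean zero. This is the reason for the choice of barrier.

We can write $y_j=D\xi$, where $D=\sqrt{w_\ell/d}\,[F,\sqrt{v_\ell}I]$ and $\xi$ is as in \ref{F:quad}. If $M$ is a function of $y_1,\dots,y_{j-1}$ and $\|M\|_\frob$ is at most a deterministic $\theta$, applying \ref{F:quad} conditionally to $D^*MD$ gives
\begin{equation}\label{eq:conc}
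  \|y_j^*My_j-\tr C_jM\|_{L^p}=O(\theta/d).
\end{equation}
Since $\|P_j^q\|_\frob\le d^{13/20}$ for $q=1,2,3$, Markov's inequality with $p=180$ and a union bound show that
\begin{equation}\label{eq:regular}
  |y_j^*P_j^qy_j-\tr C_jP_j^q|\le d^{-1/3}\qquad(q=1,2,3)
\end{equation}
holds for all $j\le n$ with probability $1-O(d^{-2})$.

Call step $j$ \emph{regular} if $P_j\ne0$ and \eqref{eq:regular} holds. Let $\Omega_j$ be the event that steps $1,\dots,j$ are regular, with $\Omega_0$ the whole space.

\subsection{The first two traces}

Let $a_j\coloneqq d^{-1}\tr G_j$ and $b_j\coloneqq d^{-1}\tr G_j^2$, so $a_0=1/x$ and $b_0=1/x^2$. We claim that on $\Omega_j$, for $1\le j\le n$, we have $y_j^*P_jy_j<1$ and
\begin{gather}
  \hat\kappa_j=\kappa_j+O(d^{-1/3}),\qquad\|P_jy_j\|=O(1),\label{eq:step}\\
  a_j=\frac1x+O(d^{-1/3}),\qquad
  \frac1{b_j}=x^2-\frac1d\sum_{s\le j}\kappa_s^2\tau_s^2+O(d^{-1/4}).\label{eq:traces}
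\end{gather}
The argument is deterministic. The hypothesis $x>\alpha$ enters through
\begin{equation}\label{eq:A}
  x^2-\frac1d\sum_{s\le n}\kappa_s^2\tau_s^2=x^2A(x)>0 .
\end{equation}
We prove the claim assuming only the weaker bounds
\begin{equation}\label{eq:weak}
  |a_s-1/x|\le d^{-1/4},\qquad b_s\le\frac2{x^2A(x)}\qquad\text{for all }s<j .
\end{equation}
These hold for $s=0$. For large $d$, \eqref{eq:traces} and \eqref{eq:A} imply them for $s=j$. So the claim follows by induction, with constants that do not grow with $j$.

Consider a step $s\le j$. The matrix $C-\tau I/d$ has rank at most $k$ and norm $O(1/d)$, and $\|G_{s-1}-P\|=O(d^{-9/10})$. So \eqref{eq:regular} and \eqref{eq:weak} give
\[
  y^*Py=\tau a_{s-1}+O(d^{-1/3}),\qquad
  \|Py\|^2=y^*P^2y=\tau b_{s-1}+O(d^{-1/3})=O(1).
\]
As $\tau/x<1$, the quantity $1-y^*Py$ is bounded below by a positive constant. Hence \eqref{eq:SM} applies, and $\hat\kappa-\kappa=O(|a_{s-1}-1/x|+d^{-1/3})$. Taking traces in \eqref{eq:shift} and \eqref{eq:SM},
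\[
  d\,(a_s-a_{s-1})=(\hat\kappa-\kappa)y^*P^2y+\kappa(y^*P^2y-\tr CP^2)-\tr R
  =O\big(|a_{s-1}-1/x|+d^{-1/3}\big).
\]
Thus $|a_s-1/x|\le(1+O(1/d))|a_{s-1}-1/x|+O(d^{-4/3})$. Iterating over $O(d)$ steps gives $a_s=1/x+O(d^{-1/3})$, and hence \eqref{eq:step}, at every step $s\le j$.

Next, squaring \eqref{eq:shift} and \eqref{eq:SM} gives
\begin{align*}
  \tr G_{s-1}^2&=\tr P^2+2\kappa\tr CP^3+O(d^{-4/5}),\\
  \tr G_s^2&=\tr P^2+2\hat\kappa\,y^*P^3y+\hat\kappa^2(y^*P^2y)^2 .
\end{align*}
Subtract, and use \eqref{eq:regular}, \eqref{eq:step} and $y^*P^3y\le d^{1/20}\|Py\|^2$. The result is
\[
  d\,(b_s-b_{s-1})=\kappa^2\tau^2b_{s-1}^2+O(d^{-1/4}).
\]
In particular $b_s-b_{s-1}=O(1/d)$. Also $b_{s-1}\ge a_{s-1}^2$ is bounded away from zero. Dividing by $d\,b_sb_{s-1}$ therefore gives $1/b_{s-1}-1/b_s=\kappa^2\tau^2/d+O(d^{-5/4})$. Summing over $s\le j$ proves \eqref{eq:traces} and the claim.

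\subsection{The smallest eigenvalue}

We now show that the event $\Omega\coloneqq\Omega_n\cap\{H_n\succeq d^{-1/20}I\}$ has probability $1-O(d^{-2})$. Let $N\coloneqq80$. Define $V_j\coloneqq\tr G_j^N$ on $\Omega_j$, and $V_j\coloneqq0$ elsewhere.

On $\Omega_j$, put $g\coloneqq Py$ and expand $\tr(P+\hat\kappa gg^*)^N$. A term with $h\ge2$ rank-one factors equals $\hat\kappa^h\prod_{t=1}^hg^*P^{e_t}g$, where $e_t\ge0$ and $\sum_te_t=N-h\le N-2$. Since $\|g\|=O(1)$, H\"older's inequality in an eigenbasis of $P$ gives
\[
  g^*P^eg=O\big((g^*P^{N-2}g)^{e/(N-2)}\big)\qquad(0\le e\le N-2).
\]
So each such term is $O(1+g^*P^{N-2}g)=O(1+y^*P^Ny)$. The terms with $h=1$ sum to $N\hat\kappa\,y^*P^{N+1}y$. Replacing $\hat\kappa$ by $\kappa$ here costs $O(y^*P^Ny)$, because $|\hat\kappa-\kappa|\,\|P\|=O(1)$. Hence, for a constant $K_0$,
\[
  V_j\le\mathbf 1_{\Omega_{j-1}}\Big[\tr P^N+N\kappa\,y^*P^{N+1}y+K_0(1+y^*P^Ny)\Big].
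\]
This also holds outside $\Omega_j$, since the bracket is nonnegative. Given $y_1,\dots,y_{j-1}$, the bracket has mean
\[
  \tr P^N+N\kappa\tr CP^{N+1}+K_0(1+\tr CP^N).
\]
On $\Omega_{j-1}$, equation \eqref{eq:shift} and the convexity of $M\mapsto\tr M^N$ on Hermitian matrices give
\[
  \tr P^N+N\kappa\tr CP^{N+1}
  \le\tr P^N+N\tr\big(P^{N-1}(G_{j-1}-P)\big)
  \le\tr G_{j-1}^N ,
\]
and these inequalities are trivial if $P=0$. In particular $\tr CP^N=O(1/d)\tr G_{j-1}^N$. Therefore
\[
  \E V_j\le(1+O(1/d))\,\E V_{j-1}+K_0 .
\]
As $V_0=dx^{-N}$, it follows that $\E V_j=O(d)$ for all $j\le n$.

Suppose \eqref{eq:regular} holds at every step but $\Omega$ fails. At the first $j$ for which $H_j\succeq d^{-1/20}I$ fails, $\Omega_j$ holds. So $H_j\succ0$ and $V_j>d^{N/20}=d^4$. By Markov's inequality and a union bound over $j$, this has probability $O(d^{-2})$. Thus $\Pr(\Omega)=1-O(d^{-2})$.

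By the Borel--Cantelli lemma, almost surely $\Omega$ holds for all large $d$. This gives the lower bound on $H$. Together with \eqref{eq:traces} and \eqref{eq:A}, it also gives $d^{-1}\tr H^{-2}\to1/(x^2A(x))$.

\subsection{The signal directions}

Let $u$ be a deterministic unit vector, which may depend on $d$. The variables
\[
  \xi_j\coloneqq|u^*P_jy_j|^2-u^*P_jC_jP_ju
\]
are martingale differences. By \eqref{eq:conc} with $M=P_juu^*P_j$, both $\xi_j$ and $|u^*P_jy_j|^2$ have $L^{10}$ norm $O(d^{-9/10})$. On $\Omega$, subtract \eqref{eq:shift} from \eqref{eq:SM}, sum over $j$ and use \eqref{eq:step}:
\[
  \Big|u^*H^{-1}u-\frac1x\Big|
  \le\Big|\sum_{j=1}^n\kappa_j\xi_j\Big|
  +O(d^{-1/3})\sum_{j=1}^n|u^*P_jy_j|^2+O(d^{-17/20}).
\]
In $L^{10}$, the first term is $O(d^{-2/5})$ by \ref{F:burk}, and the second is $O(d^{-7/30})$ by the triangle inequality. So the right side has $L^{10}$ norm $O(d^{-1/5})$, and it exceeds any fixed $\varepsilon>0$ with probability $O(d^{-2})$. By the Borel--Cantelli lemma, $u^*H^{-1}u\asto1/x$. Polarization gives $U^*H^{-1}U\asto x^{-1}I_k$. This completes the proof of Lemma~\ref{lem:barrier}, and with it Theorem~\ref{thm:main}.\qed

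\section{Conclusion}

The optimal weighting theorem of \cite{HYFB} follows from one estimate for a positive definite matrix, one limit in a real variable and one completed square. The proof also shows where the two rational functions in the limiting performance come from. The function $A$ measures how close the normalized trace of $H^{-2}$ comes to blowing up as the samples are added, and the sign of $B_i$ records whether the $i$th eigenvalue lies above the level $\phi(x)$.

The number of blocks was fixed throughout. This is what allowed us to pass from one weight vector to all of them by compactness. The regime in which $L$ grows with $d$, raised in \cite{HYFB}, would need a different argument at that step.

\end{document}
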